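# Deciding isomorphism of structures with atoms by infinite abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isomorphism of first-order definable structures is decidable over equality atoms, ordered atoms, and the random graph. The isomorphism need not be definable or finitely supported. This settles a problem stated by Keshvardoost, Klin, Lasota, Ochremiak and Toruńczyk. The proof uses a construction resembling Gabbay's abstraction over an infinite list of atoms. We also construct a finitely bounded homogeneous structure of atoms over which the problem is undecidable. The same construction shows that first-order interdefinability of reducts of a given finitely bounded homogeneous Ramsey structure is undecidable. This answers the uniform version of a question of Bodirsky, Pinsker and Tsankov.

## 1. Introduction

A structure is *definable over atoms* if it is built from a fixed infinite structure by first-order set-builder expressions. For finite signatures, this amounts to being interpretable there with parameters [2, 3]. Such structures have finite descriptions, so one can ask for an algorithm that tests them for isomorphism.

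The difficulty is that an isomorphism may have no definition. For a pure set $\mathbb A$, the edgeless graphs on $\mathbb A$ and on $\binom{\mathbb A}{2}$ are isomorphic, but there is no finitely supported bijection between them.

### Previous results

Call a countably infinite structure a **base** if it has a finite relational signature and is linearly ordered, homogeneous, finitely bounded and Ramsey. A *reduct* is a structure on the same universe whose relations are definable without parameters. Two structures are *interdefinable* if each is a reduct of the other, and *bi-definable* if this holds up to isomorphism.

- Klin, Lasota, Ochremiak and Toruńczyk [3] proved that the homomorphism problem is decidable for finite-signature structures definable over equality atoms.
- Keshvardoost and the same authors [2] decided the existence of a *definable* isomorphism. They state that decidability of isomorphism itself "remains an intriguing open question", even over the pure set. Bodirsky and Bodor [7] ask about isomorphism and interdefinability already for reducts of finite covers of unary structures.
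- Bodirsky, Pinsker and Tsankov [5] decided primitive positive, existential positive and existential definability in reducts of a base. They left first-order definability open.
- Feller and Pinsker [6] take the base as part of the input, and record in 2026 that first-order interdefinability is still open. They decide bi-definability of the *model-complete cores* of two reducts, and ask whether it can be decided for the reducts themselves.

### New results

For a finite relational signature $\sigma$, let $\mathbb G_\sigma$ be the Fraïssé limit of all finite linearly ordered $\sigma$-structures. Thus $\mathbb G_\varnothing=(\mathbb Q,<)$.

**Theorem A.** *There is an algorithm that, given $\sigma$ and two finite-signature structures interpreted with parameters in $\mathbb G_\sigma$, decides whether they are isomorphic.*

*For such structures one can also decide model completeness, first-order definability of a given interpreted relation, interdefinability and bi-definability. One can compute the number of orbits of the automorphism group on $n$-tuples.*

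**Corollary B.** *Let the atoms be any finite-signature structure interpretable in some $\mathbb G_\sigma$, such as the pure set, $(\mathbb Q,<)$, the random graph, the random tournament or a random hypergraph. Then isomorphism of definable structures is decidable, even for the infinite definable signatures allowed in [2].*

**Theorem C.**

1. *There is a fixed finitely bounded homogeneous structure $\mathbb U$, which is a reduct of a base, such that isomorphism of structures interpreted with parameters in $\mathbb U$ is $\Pi^0_1$-complete.*
2. *For finite-signature reducts of bases, with the bases given as input, isomorphism is $\Pi^0_1$-complete and interdefinability is $\Sigma^0_1$-complete. Bi-definability, model completeness and homogeneity are undecidable.*

Corollary B solves the problem from [2]. Theorem C(2) answers negatively the two questions from [6] quoted above. The definability problem for one fixed base *without parameters* is not settled here in general; see Section 8.

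### Method

Gabbay [1] turns infinitely supported models into finitely supported ones by abstracting an infinite list $l$ of atoms. The abstraction $[l]x$ replaces each listed atom of $x$ by its position in $l$. It is injective and commutes with the structure of the model. To handle quantifiers, he keeps enough fresh atoms outside the list.

We apply a similar construction to an embedding, listing all the atoms in all its values. One difference is that the positions of the list themselves form a set with atoms. Ramsey theory lets us choose the abstracted embedding to be invariant, which leaves finitely many embeddings to examine (Section 4). We surround the positions by fresh atoms and abstract a second time to decide whether each of these embeddings reflects existential formulas (Section 5). This decides model completeness, and isomorphism follows (Section 6).

## 2. Preliminaries

Structures are countable and relational. Signatures are finite, except in Corollary B. Embeddings preserve and reflect relations. We count finite structures as $\omega$-categorical, and refer to [12] for standard model theory.

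A base $\Delta$ is given by a universal sentence $\beta_\Delta$ whose finite models form its age. Every countable model of $\beta_\Delta$ embeds in $\Delta$. By homogeneity $\Delta$ eliminates quantifiers, and the elimination is effective because the models of $\beta_\Delta$ of each finite size can be listed.

We use two published theorems.

- **Kechris–Pestov–Todorčević [9].** An ordered homogeneous structure is Ramsey if and only if its automorphism group is extremely amenable. This means that every continuous action of the group on a nonempty compact Hausdorff space has a fixed point.
- **Nešetřil–Rödl [10].** If a hereditary class of finite relational structures is closed under free amalgamation, then the class of all its linearly ordered expansions is Ramsey.

In particular, $\mathbb G_\sigma$ is a base. It is the unique countable ordered $\sigma$-structure with the *extension property*: every ordered $\sigma$-structure extending a finite substructure $Z$ by one element embeds over $Z$. For $\sigma\subseteq\sigma'$, we identify $\mathbb G_\sigma$ with the corresponding reduct of $\mathbb G_{\sigma'}$.

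### Interpretations

Until Section 6, interpretations have no parameters. A nonempty structure $A$ **interpreted in $\Delta$** is given by a dimension $d\geq1$ and quantifier-free formulas $\delta,\varepsilon,\varphi_R$. Its universe is the quotient of $\delta(\Delta)\subseteq\Delta^d$ by $\varepsilon$, and $\varphi_R$ defines its relation $R$.

The group $\operatorname{Aut}(\Delta)$ acts on $A$ with finitely many orbits on each $A^n$, so $A$ is $\omega$-categorical. *Invariant* always refers to this action. The invariant relations of a given arity are finite in number, are defined by formulas over $\Delta$, and can be listed. Interpreted sets include all finite sets with trivial action. They are effectively closed under finite products, finite disjoint unions, invariant subsets and invariant quotients.

The same formulas define a structure $A(D)$ for every $D\models\beta_\Delta$, since being a congruence is a universal condition. An embedding $i:D\to D'$ induces an embedding $A(i):A(D)\to A(D')$.

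For each formula $\varphi$ in the signature of $A$, we can compute a quantifier-free $\varphi^*$ such that, **whenever $D\cong\Delta$**,

$$
A(D)\models\varphi(\bar a_1/\varepsilon,\ldots,\bar a_n/\varepsilon)
\iff D\models\varphi^*(\bar a_1,\ldots,\bar a_n). \tag{1}
$$

Thus the theories of interpreted structures are uniformly decidable. Also, $A(i)$ is elementary for every self-embedding $i$ of $\Delta$.

The following fixed-point argument is standard; compare [3, 4, 5].

**Lemma 1.** *Let $X$ be interpreted in a base. Let $\chi$ be a universal sentence in the signature of $X$ together with finitely many new relation symbols. It is decidable whether some expansion of $X$ satisfies $\chi$.*

*Proof.* The expansions of $X$ form a compact space in the product topology. The automorphism group of the base acts continuously on it, because each element of $X$ has an open stabilizer. The expansions satisfying $\chi$ form a closed invariant subset. If this subset is nonempty, it contains a fixed point, which is an expansion by invariant relations. List the finitely many invariant expansions and evaluate $\chi$ in each. ∎

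## 3. Abstracting an infinite list

Fix a base $\Delta$ and a structure $A$ interpreted in it. For a countable set $J$ of *positions*, a **list** is any map $l:J\to\Delta$. Repetitions are allowed.

The **pattern** of $l$ is the structure $p$ on $J$ obtained by pulling back the relations of $\Delta$, together with

$$j\approx j'\iff l(j)=l(j').$$

Write $D_p$ for its quotient by $\approx$. When evaluating a quantifier-free formula in $p$, we read equality as $\approx$.

A structure on $J$ is the pattern of some list exactly when $\approx$ is a congruence and the quotient satisfies $\beta_\Delta$. So **being a pattern is expressed by a universal sentence**, and the patterns on $J$ form a compact space.

If $l$ has pattern $p$ and $x=l(\bar j)/\varepsilon\in A$, let $[l]x$ be the element of $A(D_p)$ represented by $\bar j$. This resembles Gabbay's abstraction. It is unchanged when an automorphism of $\Delta$ is applied to both $l$ and $x$. The map $x\mapsto[l]x$ is an isomorphism from $A(l(J))$ onto $A(D_p)$.

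To abstract a map $f:Y\to A$, take $J=Y\times[d]$, where $[d]=\{1,\ldots,d\}$. Put

$$\langle y\rangle=((y,1),\ldots,(y,d)).$$

A list $l$ **represents** $f$ if $f(y)=l\langle y\rangle/\varepsilon$ for all $y$. Every map has a representing list. If $Y$ is a structure in the signature of $A$, then a list represents an embedding exactly when its pattern satisfies

$$
\begin{gathered}
\delta(\langle y\rangle),\qquad
\varepsilon(\langle y\rangle,\langle y'\rangle)\leftrightarrow y=y',\\
\varphi_R(\langle y_1\rangle,\ldots,\langle y_r\rangle)\leftrightarrow R^Y(y_1,\ldots,y_r)
\end{gathered}\tag{2}
$$

for all relation symbols $R$ and all elements of $Y$.

This gives a short proof of a fact that is essentially known from [3, 5].

**Lemma 2.** *Given structures $Y$ and $A$ interpreted in bases, it is decidable whether $Y$ embeds in $A$.*

*Proof.* Equip $Y\sqcup(Y\times[d])$ with predicates for the two parts, the relations of $Y$, and the graphs of the maps $y\mapsto(y,i)$. Being a pattern that satisfies (2) is a universal condition on an expansion of this structure. Apply Lemma 1. ∎

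## 4. Finitely many test maps

Let $\mathcal P$ be the set of invariant patterns on $A\times[d]$ that satisfy $\delta(\langle x\rangle)$ for all $x\in A$. This set is finite and computable.

For each $p\in\mathcal P$, fix a list $l_p$ with pattern $p$. It represents a map $h_p:A\to A$, which we call a **test map**. The test maps depend only on $d,\delta,\varepsilon$, and not on the relations of $A$.

A test map need not be definable. However, $D_p$ is interpreted in $\Delta$, and the abstracted map

$$g_p:A\to A(D_p),\qquad g_p(x)=[l_p]h_p(x)$$

is invariant: it sends $x$ to the element represented by $\langle x\rangle$.

An embedding $h$ **reflects existential formulas** if every existential formula true of $h\bar a$ is true of $\bar a$. By Robinson's test and $\omega$-categoricity, the following are equivalent:

- $A$ is model complete;
- all self-embeddings of $A$ are elementary;
- all self-embeddings of $A$ reflect existential formulas.

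The next lemma is close in spirit to the use of canonical maps into cores by Mottet and Pinsker [8].

**Lemma 3.** *$A$ is model complete if and only if every test map that is an embedding reflects existential formulas.*

*Proof.* Necessity is clear. For sufficiency, write $\operatorname{etp}(\bar a)$ for the set of existential formulas true of $\bar a$. Call $\bar a$ *maximal* if this set is maximal under inclusion among tuples of the same length in $A$.

By $\omega$-categoricity, there are finitely many existential types of each length, and each is equivalent to a single existential formula. Extending a map one element at a time therefore shows that $\operatorname{etp}(\bar a)\subseteq\operatorname{etp}(\bar b)$ if and only if some self-embedding sends $\bar a$ to $\bar b$. In particular, every tuple is sent to a maximal tuple by some self-embedding.

If $\bar b$ is maximal, so is every tuple $\bar b'$ of its entries. Indeed, every self-embedding $e$ satisfies $\operatorname{etp}(e\bar b)=\operatorname{etp}(\bar b)$, and hence $\operatorname{etp}(e\bar b')=\operatorname{etp}(\bar b')$.

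Maximality of $n$-tuples is an invariant relation, so it is given by a quantifier-free formula $\mu_n$ over $\Delta$. Consider the patterns on $A\times[d]$ that satisfy (2) for $Y=A$, together with

$$\mu_n(\langle x_1\rangle,\ldots,\langle x_n\rangle)\qquad(n\geq1,\ x_1,\ldots,x_n\in A).$$

They form a closed invariant set. Any finitely many of these conditions involve only the entries of some tuple $\bar a$. They are satisfied by the pattern of a list representing a self-embedding that makes $\bar a$ maximal. By compactness, the set is nonempty.

By extreme amenability, it contains some $p\in\mathcal P$. Then $h_p$ is an embedding and every tuple in its image is maximal. By hypothesis, $\operatorname{etp}(\bar a)=\operatorname{etp}(h_p\bar a)$ for all $\bar a$. So every tuple is maximal, and every self-embedding reflects existential formulas. ∎

For a finite set $\Phi$ of formulas with free variables, let $A_\Phi$ be the expansion of $A$ by the relations they define.

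**Proposition 4.** *For every $A$ interpreted in a base, there is a finite set $\Phi_0$ such that $A_\Phi$ is model complete for all finite $\Phi\supseteq\Phi_0$.*

*Proof.* For each test map that is not elementary, put into $\Phi_0$ a formula whose truth value it changes on some tuple. The structure $A_\Phi$ has the same test maps as $A$. Any of them that is an embedding of $A_\Phi$ is elementary for $A$, and hence for $A_\Phi$. Apply Lemma 3. ∎

This proof does not tell us when enough formulas have been added. We now decide that for the bases $\mathbb G_\sigma$.

## 5. Deciding model completeness over $\mathbb G_\sigma$

Write $\mathbb G=\mathbb G_\sigma$. We first need the familiar representation of elements by least supports.

**Lemma 5.** *Given a set $X$ interpreted in $\mathbb G$, one can compute an invariant injection of $X$ into a finite disjoint union $\bigsqcup_t\{t\}\times\mathbb G^{n_t}$, where $n_t\geq0$.*

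We call the image $(t,\bar a)$ of an element its *code*, and $t$ its *tag*.

*Proof.* A finite set $S\subseteq\mathbb G$ *supports* $x\in X$ if every automorphism fixing $S$ pointwise fixes $x$. Let $S$ be a minimal support of $x$. We claim that $S$ is contained in every finite support $S'$.

Suppose $a\in S\setminus S'$. Put $S_0=S\setminus\{a\}$, and let $O$ be the orbit of $a$ over $S_0$. Define $f:O\to X$ by $f(\pi a)=\pi x$, for $\pi$ fixing $S_0$ pointwise. This is well defined because $S$ supports $x$.

By the extension property and homogeneity, some automorphism fixing $S_0\cup S'$ pointwise sends $a$ to an element $a'>a$. Then $f(a)=f(a')$. Hence $f(b)=f(b')$ whenever $(b,b')$ has the same type over $S_0$ as $(a,a')$.

Given distinct $b_1,b_2\in O$, the extension property provides $b'>b_1,b_2$ such that both $(b_1,b')$ and $(b_2,b')$ have this type. The two requirements overlap only in the type of $b'$ over $S_0$, where they agree. So $f$ is constant and $S_0$ supports $x$, a contradiction.

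Thus $S$ is the least support of $x$. An automorphism fixing $x$ preserves $S$, and fixes it pointwise because $S$ is ordered. If $\bar s$ enumerates $S$, then $\pi x\mapsto\pi\bar s$ is a well-defined invariant injection on the orbit of $x$. Use one tag for each orbit. To compute such an injection, search through all definitions until one is found. ∎

The structure $D_p$ has no fresh atoms for quantifiers to range over. The next lemma supplies them, at the price of enlarging the base.

**Lemma 6.** *Given a nonempty ordered $\sigma$-structure $D$ interpreted in $\mathbb G_\sigma$, one can compute $\sigma'\supseteq\sigma$, a structure $E\cong\mathbb G_\sigma$ interpreted in $\mathbb G_{\sigma'}$, and an invariant embedding $D\to E$.*

*Proof.* Let $L$ be the ordered sum

$$(\{-\}\times\mathbb G)+\{0\}+(\{+\}\times\mathbb G).$$

Put $E=D\times L$, ordered lexicographically, and identify $D$ with $D\times\{0\}$.

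Code $D$ by Lemma 5. If $u\in D$ has code $(t,\bar b)$, give $(u,\pm,a)$ the new tag $(t,\pm)$ and the tuple $\bar b a$. This codes $E$ injectively.

Consider each $r$-ary $R\in\sigma$ and each sequence $\bar t$ of $r$ tags containing at least one new tag. Add a symbol $R_{\bar t}$ whose arity is the sum of the corresponding tuple lengths. These symbols, together with $\sigma$, form $\sigma'$.

On tuples inside $D$, let $R^E$ agree with $R^D$. On any other tuple, with codes $(t_1,\bar b_1),\ldots,(t_r,\bar b_r)$, let $R^E$ hold exactly when

$$\mathbb G_{\sigma'}\models R_{\bar t}(\bar b_1,\ldots,\bar b_r).$$

We verify the extension property. Let $Z\subseteq E$ be finite, and prescribe a one-element extension of $Z$. Its order places the new element in one of the open intervals determined by $Z$. This interval contains a set

$$\{e_a=(u,s,a):a\in I\},$$

where $u\in D$, $s\in\{-,+\}$, and $I$ is a nonempty bounded open interval of $\mathbb G$. Indeed, each fibre $\{u\}\times L$ is dense without endpoints, and every open interval of $L$ contains an interval of one of its two copies of $\mathbb G$.

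Let $S$ consist of the endpoints of $I$ and all atoms in the codes of $Z\cup\{u\}$. For $a\in I\setminus S$, every atomic $\sigma$-fact over $Z$ involving $e_a$ translates into an atomic $\sigma'$-fact over $S$ involving $a$. Distinct facts have distinct translations, because codes are injective and tags determine tuple lengths. The extension property of $\mathbb G_{\sigma'}$ therefore gives $a\in I\setminus S$ with all the prescribed truth values. ∎

**Lemma 7.** *Given $A$ interpreted in $\mathbb G_\sigma$ and $p\in\mathcal P$, one can decide whether $h_p$ is an embedding and, if so, whether it reflects existential formulas.*

*Proof.* For the first question, evaluate (2) in $p$. Suppose that it holds.

Apply Lemma 6 to $D_p$, obtaining $\sigma'$ and $E$. Put $Y=A(E)$, and let $g:A\to Y$ be $g_p$ followed by the inclusion. Then $A$, $Y$ and the embedding $g$ are all interpreted in $\mathbb G_{\sigma'}$. By (1), for every formula $\varphi$,

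$$
A\models\varphi(h_p\bar x)
\iff p\models\varphi^*(\langle x_1\rangle,\ldots,\langle x_n\rangle)
\iff Y\models\varphi(g\bar x).
$$

So it suffices to decide whether $g$ reflects existential formulas.

We claim that it does so exactly when there is a pattern $q$ over $\mathbb G_\sigma$, on the positions

$$J=(Y\times[d])\sqcup\mathbb G,$$

with the following properties:

- **(a)** On $Y\times[d]$, the pattern $q$ satisfies (2).
- **(b)** On $\mathbb G$, it is the structure $\mathbb G_\sigma$, and $\approx$ is equality.
- **(c)** If $\bar a\in\delta(\mathbb G)$ and $y=g(\bar a/\varepsilon)$, then $q\models\varepsilon(\langle y\rangle,\bar a)$.

Suppose $q$ exists, and take a list with this pattern. By (a), its first part represents an embedding $f:Y\to A$. By (b), its second part is a self-embedding $i$ of $\mathbb G_\sigma$. By (c),

$$f\circ g=A(i).$$

An existential formula true of $g\bar x$ is true of $fg\bar x$. Since $A(i)$ is elementary, it is true of $\bar x$.

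Conversely, suppose $g$ reflects existential formulas. Any finitely many instances of (a)–(c) involve only a finite set $Y_0\subseteq Y$, which we may assume meets $g(A)$. Let $\bar x$ enumerate $g^{-1}(Y_0)$. The existential formula describing the diagram of $Y_0$ over $g\bar x$ is then true of $\bar x$ in $A$. So there is an embedding $f_0:Y_0\to A$ with $f_0g\bar x=\bar x$.

Take a list on $J$ that represents $f_0$ on $Y_0\times[d]$, is the identity on $\mathbb G$, and is arbitrary elsewhere. Its pattern satisfies the chosen instances. Compactness gives $q$, proving the claim.

Being a pattern that satisfies (a)–(c) is a universal condition on an expansion of a structure interpreted in $\mathbb G_{\sigma'}$. Lemma 1 decides whether it can be met. ∎

Lemmas 3 and 7 together **decide model completeness** for structures interpreted in $\mathbb G_\sigma$.

## 6. Proofs of Theorem A and Corollary B

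**Removing parameters.** Suppose the input uses a nonempty finite set of parameters, specified by the substructure $D\subseteq\mathbb G_\sigma$ that they induce. Regard $D$ as an interpreted structure with trivial action, and apply Lemma 6.

By homogeneity, $E$ and $\mathbb G_\sigma$ are isomorphic over $D$. Each element of $D\subseteq E$ is invariant over $\mathbb G_{\sigma'}$. Evaluating the input formulas in $E$ therefore gives isomorphic copies of the input structures, interpreted in $\mathbb G_{\sigma'}$ without parameters.

**Isomorphism.** Given $A$ and $B$ in the same signature, proceed as follows.

1. Enumerate finite sets $\Phi$ of formulas until both $A_\Phi$ and $B_\Phi$ are model complete.
2. Answer yes exactly when $A_\Phi$ and $B_\Phi$ embed in each other.

Each test in step 1 is decidable by Section 5, and the search terminates by Proposition 4. Step 2 is decidable by Lemma 2.

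If $A\cong B$, then $A_\Phi\cong B_\Phi$, so the answer is yes. Conversely, mutual embeddings give a chain

$$A_\Phi\to B_\Phi\to A_\Phi\to B_\Phi\to\cdots.$$

By model completeness, each composite of two consecutive maps is elementary. By the elementary chain theorem, the direct limit is an elementary extension of both structures. So $A$ and $B$ are elementarily equivalent, and hence isomorphic by $\omega$-categoricity.

**Orbits and definability.** Tuples $\bar a,\bar b\in A^n$ lie in the same $\operatorname{Aut}(A)$-orbit exactly when $(A,\bar a)\cong(A,\bar b)$, with the entries named by unary predicates. These structures are interpreted with parameters, so this is decidable.

Apply this test to representatives of the finitely many $\operatorname{Aut}(\mathbb G_\sigma)$-orbits on $A^n$. This computes the $\operatorname{Aut}(A)$-orbits. By the Ryll-Nardzewski theorem, a relation is definable in $A$ exactly when it is a union of these orbits. So definability and interdefinability are decidable.

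Finally, $A$ and $B$ are bi-definable exactly when $B$ is isomorphic to a structure interdefinable with $A$. Such a structure has the signature of $B$, the universe of $A$, and invariant relations. There are finitely many candidates, and each can be tested. This proves Theorem A. ∎

**Proof of Corollary B.** Let $\mathbb A$ be the atoms. Finite-signature definable structures translate effectively into interpretations with parameters in $\mathbb A$ [2, 3], so Theorem A applies to them.

Now let $A,B$ have a definable signature $\Sigma$, and let $\bar c$ contain all parameters of the input. The symbols of $\Sigma$ fall into finitely many families $\{s(\bar a):\bar a\in U_s\}$. Each family has a fixed arity, and its expression $s$ and index set $U_s\subseteq\mathbb A^{n_s}$ are definable over $\bar c$.

Form $A^*$ on $\mathbb A\sqcup A$. Give it a predicate for $\mathbb A$, the relations of $\mathbb A$, names for $\bar c$, and one relation for each family:

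$$\{(\bar a,\bar x):\bar a\in U_s,\ \bar x\in s(\bar a)^A\}.$$

Form $B^*$ in the same way. These are definable structures in a finite signature.

An isomorphism $A\to B$ extends by the identity on $\mathbb A$. Conversely, an isomorphism $h:A^*\to B^*$ restricts to an automorphism $\pi$ of $(\mathbb A,\bar c)$. This induces an automorphism $\hat\pi$ of $B^*$. Then $\hat\pi^{-1}h$ fixes $\mathbb A$ pointwise, so it restricts to a $\Sigma$-isomorphism $A\to B$. ∎

## 7. Undecidability

We build a structure with a hidden set $H$ that becomes first-order definable exactly when a Turing machine halts.

### 7.1 Computations

Fix a deterministic Turing machine with tape $\mathbb N$ and a $\Sigma^0_1$-complete halting problem. Encode the head and state in the cell symbols. An initial configuration is a word $w$ of nonblank symbols followed by blanks $\square$.

Let $t(i,j)$ be the symbol in cell $j$ at time $i$. There are fixed functions $\gamma_0,\gamma$ such that

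$$
\begin{aligned}
t(i+1,0)&=\gamma_0(t(i,0),t(i,1)),\\
t(i+1,j)&=\gamma(t(i,j-1),t(i,j),t(i,j+1))\qquad(j\geq1).
\end{aligned}
$$

We arrange that $w$ halts exactly when a special symbol $\mathsf h$ appears in cell $0$, and that the symbol then stays there.

Let $\rho$ have unary symbols $I,F$, a binary symbol $S$, and a binary symbol $Q_a$ for each cell symbol $a$. Let $\forall x_1\ldots x_k\,\theta$, with $\theta$ quantifier-free, express all of the following:

1. $I$ has at most one element, and $S$ is a partial function.
2. $I(x)\land Q_\square(x,y)\land S(y,z)\to Q_\square(x,z)$.
3. $S(x,x')\land I(y)\land S(y,z)\land Q_a(x,y)\land Q_b(x,z)\to Q_{\gamma_0(a,b)}(x',y)$.
4. $S(x,x')\land S(u,y)\land S(y,z)\land Q_a(x,u)\land Q_b(x,y)\land Q_c(x,z)\to Q_{\gamma(a,b,c)}(x',y)$.
5. $F(x)\land I(y)\to\neg Q_a(x,y)$, for $a\neq\mathsf h$.

An **error** in a $\rho$-structure is a $k$-tuple that fails $\theta$. A **separator** is a set that contains $I$, is closed under $S$-successors, and is disjoint from $F$. A separator exists exactly when there is no $S$-walk from $I$ to $F$.

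Let $m=|w|$. Define $C_w$ on $\{0,\ldots,m\}$ by taking $I=\{0\}$, $F=\varnothing$, $S$ the successor relation, and $Q_a(i,j)$ exactly when $t(i,j)=a$. This structure is computable from $w$. It has no errors and has a separator.

**Lemma 8.**

- **(a)** *If $w$ does not halt, every error-free extension of $C_w$ has a separator.*
- **(b)** *If $w$ halts, there is a finite error-free $C\supsetneq C_w$ that has no separator, although every proper substructure of $C$ has one.*

*Proof.* (a) Suppose $x_0,\ldots,x_n$ is a walk from $I$ to $F$. Axiom 1 gives $x_j=j$ for $j\leq\min(m,n)$. The structure $C_w$ and axiom 2 give $Q_{t(0,j)}(x_0,x_j)$ for all $j\leq n$. By induction on $i$, axioms 3 and 4 give $Q_{t(i,j)}(x_i,x_j)$ whenever $i+j\leq n$. Axiom 5 now forces $t(n,0)=\mathsf h$, so $w$ halts.

(b) Choose $n>m$ with $t(n,0)=\mathsf h$. Define $C$ like $C_w$, but on $\{0,\ldots,n\}$ and with $F=\{n\}$. Its only walk from $I$ to $F$ uses every element. ∎

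Add a relation symbol $T$ of arity $k+1$. In $C_w$ and $C$, let $T$ be empty.

A $(\rho\cup\{T\})$-structure is **certified by $K$** if $K$ is a separator and

$$T(\bar x,z)\iff\bar x\text{ is an error and }z\in K.$$

It is **admissible** if $T(\bar x,z)$ holds only for errors $\bar x$, and the sets $\{z:T(\bar x,z)\}$, for errors $\bar x$, are separators and are all equal.

Admissibility is expressed by a sentence $\forall x_1\ldots x_\ell\,\alpha$ with $\alpha$ quantifier-free. Certified structures are admissible, and their substructures are certified. An admissible structure with an error is certified, because $T$ supplies the separator. An error-free admissible structure is certified exactly when it has a separator. Lemma 8 therefore gives:

- **(N)** If $w$ does not halt, every admissible extension of $C_w$ is certified.
- **(H)** If $w$ halts, $C$ is admissible and not certified, and all its proper substructures are certified.

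### 7.2 The atoms

A **scene** is a structure whose elements are divided by a unary predicate into *points* and *viewers*. It has:

- an $\ell$-ary relation $G$ on points;
- for each viewer $v$, a set $N(v)$ of points;
- for each viewer $v$, a $(\rho\cup\{T\})$-structure on $N(v)$, called the **view** of $v$.

Formally, $N$ is a binary relation. Each relation $R$ of the views is encoded by a relation $\hat R(v,\bar x)$, which can hold only when all entries of $\bar x$ lie in $N(v)$. We require:

- **(S)** If $G(\bar x)$ and $\bar x\in N(v)^\ell$, then the view of $v$ satisfies $\alpha(\bar x)$.

A **marked scene** also has a set $H$ of points and a binary relation specifying sets $K(v)\subseteq N(v)\cap H$. We require:

- **(M1)** $H^\ell\subseteq G$.
- **(M2)** The view of $v$, restricted to $N(v)\cap H$, is certified by $K(v)$.

**Lemma 9.** *The finite marked scenes form a finitely bounded Fraïssé class. Its limit $\mathbb U$ has an expansion by a linear order that is a base.*

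*Proof.* The definition is a universal sentence, so the class is hereditary and finitely bounded.

From a marked scene, erase the $G$-tuples inside $H$ and the $\hat T$-tuples whose points all lie in $H$. By (M1) and (M2), quantifier-free formulas restore them. The structures obtained by erasing are exactly those satisfying the following conditions.

1. The relations respect the sorts and the containments in $N(v)$ and $H$ stated above, and there are no tuples of the erased kinds.
2. Each $K(v)$ is a separator of the view restricted to $N(v)\cap H$.
3. If $G(\bar x)$ and $\bar x\in N(v)^\ell$, the restored view satisfies $\alpha(\bar x)$.

Indeed, restoring such a structure gives (M1) and (M2). Condition (S) holds for the old $G$-tuples by condition 3. It holds for the restored $G$-tuples because certified structures are admissible.

Every violation of conditions 1–3 is witnessed by an induced substructure in which any two elements occur together in a tuple of some relation. For conditions 1 and 2, the entries of a single tuple suffice. For condition 3, use $\{v\}\cup\bar x$: the points occur together in $G$, and $N$ joins $v$ to each of them.

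In a free amalgam, such a substructure lies within one factor. So the erased class is closed under free amalgamation. Its ordered expansions form an amalgamation class, which is Ramsey by the Nešetřil–Rödl theorem.

Erasing and restoring preserve embeddings, so the ordered marked scenes also form a Ramsey amalgamation class. Its limit is a base. Forgetting the order leaves a structure with the extension property for marked scenes, since an order on a substructure can always be extended. This structure is $\mathbb U$. ∎

The structure $\mathbb U$ does not depend on $w$.

### 7.3 The reduction

Choose distinct points $\bar c=(c_0,\ldots,c_m)$ in $H\subseteq\mathbb U$, and identify $c_j$ with the element $j$ of $C_w$. A **$w$-viewer** is a viewer whose view contains $C_w$ as an induced substructure on these points.

A **$w$-scene** is a scene containing the points $\bar c$, each named by a unary predicate, in which $G$ holds on all $\ell$-tuples from $\bar c$ and all viewers are $w$-viewers. We define two $w$-scenes:

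- $A_w$ consists of all points and all $w$-viewers of $\mathbb U$, with $H$ and $K$ forgotten.
- $B_w$ is obtained from $A_w$ by deleting $H\setminus\bar c$.

Both are interpreted in $\mathbb U$ with parameters $\bar c$, effectively in $w$.

**Lemma 10.** *Let $X\subseteq A_w$ be finite and contain $\bar c$. Let $X\cup\{y\}$ be a $w$-scene extending $X$ by one element.*

- **(a)** *If $y$ is a point, the extension is realized in $A_w$ by a point outside $H$.*
- **(b)** *If $y$ is a viewer, the extension is realized in $A_w$ exactly when its view restricted to $N(y)\cap H$ is certified.*

*Proof.* Keep the marks that $X$ inherits from $\mathbb U$. In (a), put $y$ outside $H$. In (b), let $K(y)$ be a certifying set. In both cases we obtain a marked scene, which embeds in $\mathbb U$ over $X$. Its image lies in $A_w$. Necessity in (b) follows from (M2), since substructures of certified structures are certified. ∎

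Call a $w$-scene **rich** if it realizes every one-element extension, within the class of $w$-scenes, of every finite substructure containing $\bar c$. By back-and-forth, any two rich $w$-scenes are isomorphic. In a rich $w$-scene, every isomorphism between finite substructures containing $\bar c$ extends to an automorphism. Every $w$-scene embeds in a rich one.

The structure $B_w$ is always rich. Indeed, when $X\subseteq B_w$, the restricted view in Lemma 10(b) is $C_w$, which is certified.

**Proposition 11.** *If $w$ does not halt, then $A_w\cong B_w$, the structure $A_w$ is model complete, and $H$ is not definable in $A_w$. If $w$ halts, all three statements fail.*

*Proof.* Suppose $w$ does not halt. In Lemma 10(b), the restricted view contains $C_w$ and is admissible by (M1) and (S). By (N), it is certified. So $A_w$ is rich, and $A_w\cong B_w$.

Every self-embedding of $A_w$ fixes $\bar c$, so it agrees with an automorphism on each finite set. Thus $A_w$ is model complete.

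Take $a\in H\setminus\bar c$. Lemma 10(a) gives $a'\notin H$ with the same quantifier-free type over $\bar c$ in $A_w$. An automorphism sends $a$ to $a'$, so $H$ is not definable.

Now suppose $w$ halts. Take $C$ from Lemma 8(b), with universe $\{0,\ldots,n\}$. Let $\eta(x_{m+1},\ldots,x_n)$ be the formula saying:

- the $x_j$ are distinct points outside $\bar c$;
- $G$ holds on all $\ell$-tuples from $\bar c\bar x$;
- no viewer's view contains $\bar c\bar x$ as an induced copy of $C$, with $x_j$ corresponding to $j$.

Suppose $\bar x$ satisfies the first two conditions. Since $C$ is admissible, adding to $\bar c\bar x$ a viewer with view $C$ gives a $w$-scene. By Lemma 10(b) and (H), this extension is realized in $A_w$ exactly when some $x_j$ lies outside $H$.

Together with (M1), this shows that $\eta$ defines precisely the tuples of distinct elements of $H\setminus\bar c$. That set is infinite, so projecting $\eta$ and adding the named points defines $H$.

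The sentence $\exists\bar x\,\eta$ holds in $A_w$ and fails in the rich structure $B_w$. Hence $A_w\not\cong B_w$.

Finally, $A_w$ embeds in $B_w\subseteq A_w$. This self-embedding does not preserve the definable set $H$, so $A_w$ is not model complete. ∎

### 7.4 Proof of Theorem C

The structures in Theorem C are $\omega$-categorical and have uniformly decidable theories. Non-isomorphism is therefore witnessed by a distinguishing sentence, so isomorphism is in $\Pi^0_1$. Interdefinability is in $\Sigma^0_1$, by searching for the defining formulas. Proposition 11 now proves part 1.

For part 2, we absorb the parameters into the signature. Given a structure $M$ containing $\bar c$ and a set $Z\subseteq M\setminus\bar c$, define $M[Z]$ on $Z$ as follows. For every relation of $M$, and every way to fill some of its places with entries of $\bar c$ while leaving at least one place free, include the resulting relation on $Z$. Filling no places is allowed.

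Let $\Delta=(\mathbb U,<)$ be the base from Lemma 9, and let $Z\subseteq\Delta\setminus\bar c$ be infinite and definable over $\bar c$. We check that $\Delta[Z]$ is a base with a computable description.

- **Homogeneity.** A finite partial isomorphism extends by the identity on $\bar c$, and then to an automorphism of $(\Delta,\bar c)$, which preserves $Z$.
- **Finite boundedness.** A finite structure $X$ in the new signature determines a structure on $X\sqcup\bar c$ in the old signature. It embeds in $\Delta[Z]$ exactly when that structure satisfies $\beta_\Delta$ and each element of $X$ satisfies the quantifier-free definition of $Z$. This is a computable universal condition.
- **Ramsey property.** Open subgroups of extremely amenable groups are extremely amenable [5], so $\operatorname{Aut}(\Delta,\bar c)$ is extremely amenable. By the first item, its image under restriction is dense in $\operatorname{Aut}(\Delta[Z])$. The latter group is therefore extremely amenable too.

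Consequently,

$$A'_w=A_w[A_w\setminus\bar c],\qquad B'_w=B_w[B_w\setminus\bar c]$$

are reducts of bases computable from $w$. The expansion $A''_w$ of $A'_w$ by $H\setminus\bar c$ is a reduct of the same base as $A'_w$.

Embeddings and isomorphisms among $A'_w,B'_w$ are exactly the restrictions of those among $A_w,B_w$. Proposition 11 gives

$$
\begin{aligned}
A'_w\cong B'_w&\iff w\text{ does not halt},\\
A'_w\text{ and }A''_w\text{ are interdefinable}&\iff w\text{ halts}.
\end{aligned}
$$

If $w$ does not halt, $A''_w$ has more orbits on elements than $A'_w$. So they are bi-definable exactly when $w$ halts.

If $w$ does not halt, richness of $A_w$ makes $A'_w$ homogeneous, and hence model complete. If $w$ halts, $A'_w$ is not model complete, and hence not homogeneous. This proves part 2. ∎

## 8. What remains open

Theorem C lets the input contain either parameters or a description of the base. The formulation in [5] fixes the base and allows no parameters. Theorem A decides that problem for every $\mathbb G_\sigma$, but we do not settle it for all bases.

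A negative answer would refute Thomas's conjecture [11] that a homogeneous structure in a finite relational signature has only finitely many reducts up to interdefinability. To see this, suppose a base has finitely many reducts. Choose representatives $A_1,\ldots,A_s$ of its finite-signature reducts. By Proposition 4, we may take them to be model complete. Definability in each $A_i$ is then existential definability, which is decidable by [5]. A relation $R_0$ is definable from $R_1,\ldots,R_n$ exactly when every $A_i$ that defines $R_1,\ldots,R_n$ also defines $R_0$.

We also leave open the complexity of the problems in Theorem A.
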